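\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\DeclareMathOperator{\im}{Im}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[lemma]{Remark}

\begin{document}
\title[An explicit continuous perturbation]{An explicit continuous perturbation of noncommutative Euclidean spaces and tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Gao's theorem that the unitary groups generating the noncommutative Euclidean spaces can be chosen Lip$^{\frac12}$ continuous, in norm, in the deformation parameter. The groups are defined by a closed formula, and the estimate comes from differentiating the inner product of two exponential vectors. The constant improves from $800{,}000$ to $2$. The continuous paths of Haagerup and R{\o}rdam are recovered as a corollary.
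\end{abstract}
\maketitle

\section{Introduction}
The Heisenberg relation $PQ-QP=-i\theta I$ deforms the Euclidean plane, which is the case $\theta=0$. In dimension $d\ge2$ the parameter is a real skew-symmetric matrix $\theta=(\theta_{jk})$, and a noncommutative Euclidean space is described by one-parameter unitary groups $u_1,\dots,u_d$ with
\[
u_j(s)u_k(t)=e^{ist\theta_{jk}}u_k(t)u_j(s),\qquad s,t\in\R .
\]
Its compact counterpart, the noncommutative torus, is generated by $d$ unitaries with $u_ju_k=e^{2\pi i\theta_{jk}}u_ku_j$. In the usual representations these operators depend on $\theta$ continuously for the strong operator topology, but not for the norm. Haagerup and R{\o}rdam \cite{HR} discovered that better representations exist.

Throughout, $H$ is an infinite dimensional Hilbert space with unitary group $U(H)$.

\begin{theorem*}[Haagerup--R{\o}rdam]
There are closed paths $u,v:[0,1]\to U(H)$, Lip$^{\frac12}$ continuous in norm, such that $u(\theta)v(\theta)=e^{2\pi i\theta}v(\theta)u(\theta)$ for every $\theta$.
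\end{theorem*}

Gao \cite{Gao} extended this to higher dimension and to the noncompact case. Write $\A(d)$ for the real skew-symmetric $d\times d$ matrices. The next two statements are Theorems 1.1 and 1.2 of \cite{Gao}, with the constants obtained here.

\begin{theorem}\label{tori}
One can choose $u_1,\dots,u_d:\A(d)\to U(H)$ so that, for all $j,k$ and all $\theta,\theta'\in\A(d)$,
\begin{enumerate}
\item[i)] $u_j(\theta)u_k(\theta)=e^{2\pi i\theta_{jk}}u_k(\theta)u_j(\theta)$;
\item[ii)] $\|u_j(\theta)-u_j(\theta')\|\le 2\sqrt{2\pi}\,\sum_l|\theta_{jl}-\theta'_{jl}|^{\frac12}$.
\end{enumerate}
\end{theorem}

This follows at once from the noncompact statement, which is the main theorem.

\begin{theorem}\label{main}
One can choose $u_1,\dots,u_d:\A(d)\times\R\to U(H)$, jointly continuous for the strong operator topology, so that
\begin{enumerate}
\item[i)] each $u_j(\theta,\cdot)$ is a one-parameter unitary group, and for all $j,k$ and $s,t\in\R$,
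\[u_j(\theta,s)u_k(\theta,t)=e^{ist\theta_{jk}}u_k(\theta,t)u_j(\theta,s);\]
\item[ii)] for all $j$, all $t\in\R$ and all $\theta,\theta'\in\A(d)$,
\[\|u_j(\theta,t)-u_j(\theta',t)\|\le 2|t|\sum_k|\theta_{kj}-\theta'_{kj}|^{\frac12}.\]
\end{enumerate}
\end{theorem}

The strong topology is the only possible reading of continuity in $t$. Indeed, if some $\theta_{jk}\ne0$, then i) forces $\|u_j(\theta,t)-I\|=2$ for all $t\neq0$.

The proofs in \cite{HR} and \cite{Gao} have two stages. The first is a bounded perturbation theorem, which compares two values of the parameter. The second assembles these comparisons into a path, by subdividing intervals repeatedly and correcting each subdivision along a path of almost commuting unitaries. In \cite{Gao} this gives Theorem \ref{main} with $800{,}000$ in place of $2$. Gerhold, Pandey, Shalit and Solel \cite{GPSS} replaced the first stage for tori by a dilation argument, and kept the technique of \cite{HR} for the second. Gerhold and Shalit \cite{GS2} then treated the first stage for unitary groups in the same way. They obtained the bound $\frac5{\sqrt2}\|\theta-\theta'\|^{\frac12}$ for two fixed parameters, but not a family defined for all $\theta$. We do not address their bounds in terms of the operator norm of $\theta-\theta'$ when $d>2$.

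The proof below needs neither stage, because the whole family can be written down. Let $\F$ be the symmetric Fock space over $L_2(\R_+)$. For each complex $z\ne0$ there is an explicit unitary $T_z:\F\to L_2(\R_+,\F)$. Cutting the real line at a point $s$, and using $T_z^*$ on the right half and $T_{\bar z}^*$ on the left half, gives a unitary $J_z(s):L_2(\R,\F)\to\F\oplus\F$. For $d=2$ our operators are the twisted translations
\begin{equation}\label{formula}
(W_\theta(a)\Psi)(z)=e^{\frac i2\theta\im(\bar za)}\,J_z(\tfrac\theta2)^*\,J_{z+a}(\tfrac\theta2)\,\Psi(z+a),\qquad a\in\C .
\end{equation}
The commutation relations are visible from the formula. When the cut moves, the leading contributions of the two half-lines cancel. What remains is controlled by the integral of an $L_2$-function over the interval swept out, and the Cauchy--Schwarz inequality produces the exponent $\frac12$.

Several ideas come from earlier work. Comparing different parameters by means of exponential vectors is the method of \cite{GS1,GPSS,GS2}. Our two half-lines are a continuous substitute for the absorption argument with two opposite dilations in \cite{GPSS,GS2}. The unitary $T_z$ is a displaced form of the It\^o representation of Fock space. It realizes Cooper's decomposition \cite{Cooper} for one of the isometric semigroups that occur as units of the CCR flow \cite{Arveson}. Identity \eqref{ito} is an elementary instance of the quantum It\^o formula \cite{HP}. The passage from $d=2$ to general $d$ is Gao's tensor product. No theorem from these papers is used in the proof.

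Section 2 treats the plane and contains all of the analysis. Section 3 deduces Theorem \ref{main}. Section 4 deduces Theorem \ref{tori} and the theorem of Haagerup and R{\o}rdam.

\section{Continuous perturbation of Heisenberg relations}
In this section $\theta$ is a real number. Inner products are linear in the second variable. All we use about the Fock space $\F$ is that it is the closed linear span of vectors $e(f)$, $f\in L_2(\R_+)$, with
\[\lan e(g),e(f)\ran=\exp\lan g,f\ran\]
(see \cite{Par}). In particular $f\mapsto e(f)$ is continuous and $\F$ is separable.

For $z\in\C$, $f\in L_2(\R_+)$ and $s\ge0$, put
\[
e_z(f,s)=\exp\Big(\bar z\int_0^sf-\frac s2|z|^2\Big)\,e\big(f(s+\cdot)\big).
\]
Given $z,w\in\C$, we always write
\[\delta=z-w,\qquad \omega=\im(\bar wz).\]
The function
\[
F(s)=\lan e_w(g,s),e_z(f,s)\ran=\exp\Big(\int_0^s(w\bar g+\bar zf)-\frac s2(|z|^2+|w|^2)+\int_s^\infty\bar gf\Big)
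\]
is locally absolutely continuous, and $-F'/F=\bar gf-w\bar g-\bar zf+\frac12(|z|^2+|w|^2)$ almost everywhere. In terms of $p=f-z$ and $q=g-w$, this reads
\begin{equation}\label{ito}
-F'=\Big(\bar qp+\delta\bar q-\bar\delta p+i\omega-\frac{|\delta|^2}2\Big)F .
\end{equation}
We use this identity twice, first with $w=z$ and then in general.

\begin{lemma}\label{T}
For every $z\neq0$ there is a unitary $T_z:\F\to L_2(\R_+,\F)$ such that
\[(T_ze(f))(s)=(f(s)-z)\,e_z(f,s).\]
Moreover, for $s\ge0$,
\begin{equation}\label{shift}
(T_ze(f))(s+\cdot)=T_z\,e_z(f,s).
\end{equation}
\end{lemma}

\begin{proof}
Since $f-z$ is not square integrable on $\R_+$,
\[\|e_z(f,s)\|^2=\exp\Big(\|f\|^2-\int_0^s|f-z|^2\Big)\longrightarrow0\qquad(s\to\infty).\]
Thus $F(s)\to0$ when $w=z$, and in that case \eqref{ito} says that
\[-F'(s)=\lan (T_ze(g))(s),(T_ze(f))(s)\ran .\]
Integrate over $\R_+$. The case $g=f$ shows that $T_ze(f)$ is square integrable, and the general case gives $\lan T_ze(g),T_ze(f)\ran=F(0)=\lan e(g),e(f)\ran$. Hence $T_z$ extends to a linear isometry. Formula \eqref{shift} follows from the definitions by splitting $\int_0^{s+r}f$ at $s$.

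Let $\phi$ be orthogonal to the range of $T_z$. If we change $f$ to the constant $z$ on $[0,r]$, then $T_ze(f)$ is replaced by a nonzero multiple of $1_{(r,\infty)}T_ze(f)$. Therefore $\int_r^\infty\lan\phi(s),(T_ze(f))(s)\ran\,ds=0$ for every $r>0$, and so
\[(f(s)-z)\,\lan\phi(s),e(f(s+\cdot))\ran=0\quad\text{for almost every }s.\]
Let $f$ range over a countable dense set of step functions in $L_2(\R_+)$ that omit the value $z$. For almost every $s$, the vector $\phi(s)$ is then orthogonal to all the corresponding $e(f(s+\cdot))$. The functions $f(s+\cdot)$ are again dense in $L_2(\R_+)$, so $\phi(s)=0$. Thus $T_z$ is onto.
\end{proof}

Let $\K=L_2(\R,\F)$. For $z\ne0$, $s\in\R$ and $\phi\in\K$, define
\[
J_z(s)\phi=\Big(T_z^*\big[\phi(s+\cdot)\big],\ T_{\bar z}^*\big[\phi(s-\cdot)\big]\Big),
\]
where $\phi(s\pm\cdot)$ are regarded as functions on $\R_+$. By Lemma \ref{T}, $J_z(s):\K\to\F\oplus\F$ is unitary. It is strongly continuous in $s$, because translations are.

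\begin{lemma}\label{key}
Let $z,w\neq0$ and $M(s)=e^{is\omega}J_w(s)^*J_z(s)$. For $s_0<s_1$,
\[
\|M(s_1)-M(s_0)\|\le2\sqrt2\,|\delta|\,(s_1-s_0)^{\frac12}+\frac{|\delta|^2}2(s_1-s_0).
\]
\end{lemma}

\begin{proof}
For $\phi,\psi\in\K$ write
\begin{gather*}
J_z(s)\phi=(\phi^+(s),\phi^-(s)),\qquad J_w(s)\psi=(\psi^+(s),\psi^-(s)),\\
F_\pm(s)=\lan\psi^\pm(s),\phi^\pm(s)\ran .
\end{gather*}
We claim that $F_\pm$ are locally absolutely continuous and that, almost everywhere,
\begin{align}
-F_+'&=\lan\psi,\phi\ran+\delta\lan\psi,\phi^+\ran-\bar\delta\lan\psi^+,\phi\ran+\Big(i\omega-\frac{|\delta|^2}2\Big)F_+,\label{plus}\\
F_-'&=\lan\psi,\phi\ran+\bar\delta\lan\psi,\phi^-\ran-\delta\lan\psi^-,\phi\ran-\Big(i\omega+\frac{|\delta|^2}2\Big)F_-.\label{minus}
\end{align}
Here the inner products are taken in $\F$, pointwise in $s$.

It is enough to prove \eqref{plus} in integrated form over an arbitrary interval $[r_0,r_1]$. Both sides are then bounded sesquilinear forms in $(\psi,\phi)$, and they depend only on the restrictions of $\psi$ and $\phi$ to $(r_0,\infty)$. Since $T_z$ and $T_w$ are onto, we may assume that $\phi(r_0+\cdot)=T_ze(f)$ and $\psi(r_0+\cdot)=T_we(g)$. By \eqref{shift}, for $s\geq0$,
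\[\phi^+(r_0+s)=e_z(f,s),\qquad \phi(r_0+s)=(f(s)-z)\,\phi^+(r_0+s),\]
and likewise for $\psi$. So \eqref{plus} is exactly \eqref{ito}. To get \eqref{minus}, apply \eqref{plus} to the reflected functions $\phi(-\,\cdot),\psi(-\,\cdot)$ and the points $\bar z,\bar w$. This reverses the direction of $s$ and replaces $\delta,\omega$ by $\bar\delta,-\omega$.

Now $\lan\psi,M(s)\phi\ran=e^{is\omega}(F_+(s)+F_-(s))$. When we subtract \eqref{plus} from \eqref{minus}, the terms $\lan\psi,\phi\ran$ cancel, and the terms with $\omega$ are absorbed by the derivative of the phase:
\begin{multline*}
e^{-is\omega}\frac d{ds}\lan\psi,M(s)\phi\ran\\
=\lan\psi,\bar\delta\phi^--\delta\phi^+\ran-\lan\bar\delta\psi^--\delta\psi^+,\phi\ran+\frac{|\delta|^2}2(F_+-F_-).
\end{multline*}
Let $\phi,\psi$ be unit vectors in $\K$. Then $\|\phi^+(s)\|^2+\|\phi^-(s)\|^2=1$ for every $s$, and the same holds for $\psi$. Hence
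\[
\Big|\frac d{ds}\lan\psi,M(s)\phi\ran\Big|\le\sqrt2\,|\delta|\,\big(\|\psi(s)\|+\|\phi(s)\|\big)+\frac{|\delta|^2}2 .
\]
Integrate over $[s_0,s_1]$. By Cauchy--Schwarz, the integrals of $\|\psi(s)\|$ and $\|\phi(s)\|$ are each at most $(s_1-s_0)^{\frac12}$.
\end{proof}

We can now prove the case $d=2$. Let $H_0=L_2(\C,\K)$, with Lebesgue measure on $\C$.

\begin{theorem}\label{plane}
Formula \eqref{formula} defines unitaries $W_\theta(a)$ on $H_0$, strongly continuous in $a$, such that for all $a,b\in\C$ and $\theta,\theta'\in\R$,
\begin{enumerate}
\item[i)] $W_\theta(a)W_\theta(b)=e^{\frac i2\theta\im(\bar ab)}\,W_\theta(a+b)$;
\item[ii)] $\|W_\theta(a)-W_{\theta'}(a)\|\le2|a|\,|\theta-\theta'|^{\frac12}$.
\end{enumerate}
\end{theorem}

\begin{proof}
By the formula in Lemma \ref{T}, the matrix coefficients of $T_z$, and hence those of $J_z(s)$, are Borel functions of $z\ne0$. All spaces are separable and the point $z=0$ is a null set. So $(V_\theta\Psi)(z)=J_z(\frac\theta2)\Psi(z)$ defines a unitary $V_\theta:H_0\to L_2(\C,\F\oplus\F)$. Formula \eqref{formula} says that
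\[
W_\theta(a)=V_\theta^*\lambda_\theta(a)V_\theta,\quad\text{where}\quad(\lambda_\theta(a)\Phi)(z)=e^{\frac i2\theta\im(\bar za)}\Phi(z+a).
\]
The twisted translations $\lambda_\theta(a)$ are unitary, are strongly continuous in $a$, and satisfy i). The same is therefore true of $W_\theta(a)$.

For ii), note that $\im(\bar za)=\im(\bar z(z+a))$. The operator applied to $\Psi(z+a)$ in \eqref{formula} is thus $M(\frac\theta2)$, formed with $(z,z+a)$ in place of $(w,z)$. Lemma \ref{key} is uniform in $z$, and it gives
\[
\|W_\theta(a)-W_{\theta'}(a)\|\le2\varepsilon+\frac{\varepsilon^2}4,\qquad\varepsilon=|a|\,|\theta-\theta'|^{\frac12}.
\]
As in \cite{GS2}, the group law removes the quadratic term. By i), $W_\theta(a)=W_\theta(a/n)^n$, so
\[
\|W_\theta(a)-W_{\theta'}(a)\|\le n\,\|W_\theta(a/n)-W_{\theta'}(a/n)\|\le2\varepsilon+\frac{\varepsilon^2}{4n}.
\]
Let $n\to\infty$.
\end{proof}

The bounded perturbation theorem, which was the starting point of the earlier proofs, is now a consequence.

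\begin{cor}\label{gen}
Define self-adjoint operators by $e^{itP(\theta)}=W_\theta(t)$ and $e^{itQ(\theta)}=W_\theta(it)$. They satisfy $[P(\theta),Q(\theta)]=-i\theta I$ in Weyl form, their domains do not depend on $\theta$, and
\[\max\{\|P(\theta)-P(\theta')\|,\ \|Q(\theta)-Q(\theta')\|\}\le2|\theta-\theta'|^{\frac12}.\]
\end{cor}

\begin{proof}
The Weyl relation follows from Theorem \ref{plane} i). By the spectral theorem, $\xi$ lies in the domain of a self-adjoint operator $P$ if and only if $\|(e^{itP}-I)\xi\|=O(|t|)$. So the domains agree by Theorem \ref{plane} ii). Dividing that estimate by $|t|$ and letting $t\to0$ gives the bound.
\end{proof}

\begin{rem}
No family as in Corollary \ref{gen} has a constant $C<1/\sqrt2$ in place of $2$. Indeed, $P(0)$ and $Q(0)$ commute strongly, so for every $\eta>0$ there are $x,y\in\R$ and a unit vector $\xi$ with $\|(P(0)-x)\xi\|<\eta$ and $\|(Q(0)-y)\xi\|<\eta$. The uncertainty principle for $P(1),Q(1)$ then gives $\frac12\le(C+\eta)^2$.
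\end{rem}

\section{Perturbations of noncommutative Euclidean space}
Now $\theta$ denotes a matrix in $\A(d)$. Following \cite{Gao}, we give each pair of coordinates its own tensor factor.

\begin{proof}[Proof of Theorem \ref{main}]
Since $H_0$ is separable and $H$ is infinite dimensional, we may identify $H$ with $\big(\bigotimes_{j<k}H_0\big)\otimes H$. For $\bs\in\R^d$ put
\[
u(\theta,\bs)=\Big(\bigotimes_{j<k}W_{\theta_{jk}}(s_j+is_k)\Big)\otimes I .
\]
This is strongly continuous in $\bs$. We have $\im\big(\overline{(s_j+is_k)}\,(t_j+it_k)\big)=s_jt_k-s_kt_j$, so Theorem \ref{plane} and the triangle inequality give
\begin{gather}
u(\theta,\bs)u(\theta,\bt)=\exp\Big(\frac i2\sum_{j,k}\theta_{jk}s_jt_k\Big)\,u(\theta,\bs+\bt),\label{proj}\\
\|u(\theta,\bs)-u(\theta',\bs)\|\le2\sum_{j<k}(s_j^2+s_k^2)^{\frac12}\,|\theta_{jk}-\theta'_{jk}|^{\frac12}.\label{est}
\end{gather}
Set $u_j(\theta,t)=u(\theta,t\mathbf e_j)$, where $\mathbf e_1,\dots,\mathbf e_d$ is the standard basis of $\R^d$. Then \eqref{proj} gives i) and \eqref{est} gives ii). Finally, each $u_j$ is strongly continuous in $t$, and it is norm continuous in $\theta$ uniformly for bounded $t$. Hence it is jointly strongly continuous.
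\end{proof}

\section{The continuous maps of noncommutative tori}
\begin{proof}[Proof of Theorem \ref{tori}]
Take $u_j(\theta)=u_j(2\pi\theta,1)$ in Theorem \ref{main}.
\end{proof}

For $d=2$ one more conjugation closes the path. This gives the theorem of Haagerup and R{\o}rdam in the following form.

\begin{cor}
There are $u,v:[0,1]\to U(H)$ with $u(0)=u(1)$ and $v(0)=v(1)$ such that, for all $\theta,\theta'\in[0,1]$,
\begin{enumerate}
\item[i)] $u(\theta)v(\theta)=e^{2\pi i\theta}v(\theta)u(\theta)$;
\item[ii)] $\max\{\|u(\theta)-u(\theta')\|,\ \|v(\theta)-v(\theta')\|\}\le12|\theta-\theta'|^{\frac12}$.
\end{enumerate}
\end{cor}

\begin{proof}
After tensoring with an identity, it suffices to treat $H=H_0$. The unitaries $u_\theta=W_{2\pi\theta}(1)$ and $v_\theta=W_{2\pi\theta}(i)$ satisfy i), and they satisfy ii) with constant $2\sqrt{2\pi}$. Let $L\subset H_0$ consist of the functions supported in the unit square of $\C$. By \eqref{formula}, for every $\theta$ the space $H_0$ is the orthogonal sum of the subspaces $u_\theta^mv_\theta^nL$, $(m,n)\in\Z^2$. Hence
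\[V\,u_0^mv_0^n\xi=u_1^mv_1^n\xi,\qquad\xi\in L,\]
defines a unitary $V$. The pairs $(u_0,v_0)$ and $(u_1,v_1)$ both commute, so $V^*u_1V=u_0$ and $V^*v_1V=v_0$. Write $V=e^{iA}$ with $A=A^*$ and $\|A\|\le\pi$, and put
\[u(\theta)=e^{-i\theta A}u_\theta e^{i\theta A},\qquad v(\theta)=e^{-i\theta A}v_\theta e^{i\theta A}.\]
These paths are closed and satisfy i). The conjugation adds at most $2\pi|\theta-\theta'|\le2\pi|\theta-\theta'|^{\frac12}$ to the estimate, and $2\sqrt{2\pi}+2\pi<12$.
\end{proof}

\begin{thebibliography}{9}
\bibitem{Arveson} W. Arveson, \emph{Continuous analogues of Fock space}, Mem. Amer. Math. Soc. \textbf{80} (1989), no. 409.

\bibitem{Cooper} J. L. B. Cooper, \emph{One-parameter semigroups of isometric operators in Hilbert space}, Ann. of Math. (2) \textbf{48} (1947), 827--842.

\bibitem{Gao} L. Gao, \emph{Continuous perturbations of noncommutative Euclidean spaces and tori}, J. Operator Theory \textbf{79} (2018), 173--200; arXiv:1605.06846.

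\bibitem{GPSS} M. Gerhold, S. K. Pandey, O. M. Shalit and B. Solel, \emph{Dilations of unitary tuples}, J. Lond. Math. Soc. (2) \textbf{104} (2021), 2053--2081; arXiv:2006.01869.

\bibitem{GS1} M. Gerhold and O. M. Shalit, \emph{Dilations of $q$-commuting unitaries}, Int. Math. Res. Not. IMRN (2022), no. 1, 63--88; arXiv:1902.10362.

\bibitem{GS2} M. Gerhold and O. M. Shalit, \emph{Bounded perturbations of the Heisenberg commutation relation via dilation theory}, Proc. Amer. Math. Soc. \textbf{151} (2023); arXiv:2208.07388.

\bibitem{HR} U. Haagerup and M. R{\o}rdam, \emph{Perturbations of the rotation $C^*$-algebras and of the Heisenberg commutation relation}, Duke Math. J. \textbf{77} (1995), 627--656.

\bibitem{HP} R. L. Hudson and K. R. Parthasarathy, \emph{Quantum Ito's formula and stochastic evolutions}, Comm. Math. Phys. \textbf{93} (1984), 301--323.

\bibitem{Par} K. R. Parthasarathy, \emph{An introduction to quantum stochastic calculus}, Birkh\"auser, Basel, 1992.
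\end{thebibliography}
\end{document}
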